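\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PG}{{\rm PG}}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\cal M}}
\newcommand{\F}{\mathbb F}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}

\title{The smallest intriguing sets of planes that are not tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all odd $n\ge5$ and all prime powers $q$ we determine the minimum size of an intriguing set that is not tight in the Grassmann graph of planes of $\PG(n,q)$. We classify the sets of minimum size unless $(n,q)=(5,2)$. In $\PG(5,q)$ there are three of them for odd $q$ and two for even $q\ge4$.
\end{abstract}

\section{Introduction}

A non-empty proper subset $Y$ of the vertices of a connected regular graph is \textsl{intriguing} \cite{DS} if the number of neighbours in $Y$ is a constant $x'$ on $Y$ and a constant $x$ outside $Y$. The difference $x'-x$ is then an eigenvalue, and $Y$ is \textsl{tight} if this is the largest or the smallest non-trivial one. In the Grassmann graph of planes of $\PG(n,q)$, $n\ge5$, two planes are adjacent when they share a line. This graph has three non-trivial eigenvalues, so we are concerned with the middle one.

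De Winter and Metsch \cite{DM} constructed such sets from line spreads and from the symplectic polar space $W(5,q)$. They proved that the spread examples are the smallest ones for odd $n\ge9$, and for $n=7$ when $q\ge13$. They conjectured that the restriction $q\ge13$ is unnecessary. For $n=5$ and $q\ge25$ they showed that nothing is smaller than the symplectic example, and left the case of equality open. Mogilnykh \cite{Mo} found larger examples in $\PG(5,2)$ by computer; in his table the smaller parameter $x=6$ is undecided. De Beule, D'haeseleer, Ihringer and Mannaert \cite{DDIM} observed that quadrics give examples with the symplectic parameters. The recent structure theory of Filmus and Ihringer \cite{FI} concerns subspaces of large dimension and does not cover planes.

We remove the restrictions on $q$, which proves the conjecture, and we settle the case of equality for $n=5$ and $q\ge3$. Put $\theta_k=(q^{k+1}-1)/(q-1)$.

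\begin{Th}\label{main}
Let $n\ge5$ be odd, let $q$ be any prime power, and let $\LL$ be an intriguing set of planes of $\PG(n,q)$ that is not tight.
\begin{enumerate}
\item[\rm(a)] If $n\ge7$, then $|\LL|\ge\theta_n\theta_{n-2}/(q+1)$. Equality holds exactly when $\LL$ is the set of planes through the lines of a line spread.
\item[\rm(b)] If $n=5$, then $|\LL|\ge(q+1)(q^2+1)(q^3+1)$.
\item[\rm(c)] For $q\ge3$, the sets with equality in {\rm(b)} are, up to projective equivalence, the following:
\begin{itemize}
\item the planes of $W(5,q)$;
\item for odd $q$, the planes on which a given non-degenerate quadratic form, hyperbolic or elliptic, has rank at most one;
\item for even $q$, the set of Example \ref{even}.
\end{itemize}
\end{enumerate}
\end{Th}

Part (c) is false for $q=2$, where a hyperoval of $\PG(2,4)$ gives one more set (Example \ref{hyperoval}). For $q=2$ we prove (c) only under the hypothesis that no line or solid is incident with more than three planes of $\LL$.

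For even $n\ge8$ we gain a factor $q+1$ over the bound $x\ge q\theta_{n-4}/(q+1)$ of \cite{DM}.

\begin{Th}\label{neven}
If $n\ge8$ is even, then every intriguing set of planes of $\PG(n,q)$ that is not tight has $x\ge q\theta_{n-4}$.
\end{Th}

For a subspace $A$ we write $\nu(A)$ for the number of planes of $\LL$ incident with $A$, and $\nu(A,B)$ for the number lying between $A$ and $B$. The characteristic function of $\LL$ is $f$. A line or solid is \textsl{full} if all planes incident with it are in $\LL$. Dimensions of subspaces of $\PG(n,q)$ are projective.

Section 2 contains the examples. Section 3 gives a congruence for the numbers $\nu(\ell)$ and proves Theorem \ref{neven}. Sections 4 and 5 treat $n=5$, and Section 6 treats odd $n\ge7$.

\section{Examples}

The middle eigenvalue is $\lambda_2=q^2\theta_{n-4}-\theta_2$. A plane $\pi$ has $\sum_{\ell\subset\pi}\nu(\ell)-\theta_2f(\pi)$ neighbours in $\LL$. Hence $\LL$ is intriguing for $\lambda_2$ with parameter $x$ if and only if
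\begin{equation}\label{basic}
\sum_{\ell\subset\pi}\nu(\ell)=x+q^2\theta_{n-4}f(\pi)\quad\text{for all planes }\pi.
\end{equation}
In that case $|\LL|=\theta_n\theta_{n-2}x/((q+1)^2\theta_2)$. The spread examples have $x=(q+1)\theta_2$, and the bound in Theorem \ref{main}(b) reads $x\ge(q+1)^2$.

\begin{Le}\label{lines}
Let $\MM$ be a set of lines such that every point is on $\theta_{n-2}$ of them and every plane contains $q+1$ or $\theta_2$ of them. Then the planes of the second kind satisfy \eqref{basic} with $x=(q+1)\theta_{n-4}$.
\end{Le}
\begin{proof}
Let $\varepsilon$ be $1$ if $\ell\in\MM$ and $0$ otherwise. Counting the lines of $\MM$ that meet $\ell$ in a point gives $(q+1)(\theta_{n-2}-\varepsilon)=\theta_{n-2}(q+1-\varepsilon)+q^2\nu(\ell)$. So $\nu(\ell)=\varepsilon\theta_{n-4}$.
\end{proof}

\begin{Ex}[\cite{DM,DDIM}]\label{classical}
Let $n$ be odd. Lemma \ref{lines} applies to the totally isotropic lines of a symplectic polarity. For odd $q$ it also applies to the lines tangent to or contained in a non-singular quadric. A plane contains $q+1$ such lines if the form has rank two or three on it, and $\theta_2$ otherwise.
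\end{Ex}

We have not found the next two examples in the literature.

\begin{Ex}\label{even}
Let $n$ be odd and $q$ even. Let $F$ be a quadratic form on $V=\F_q^{n-1}$ whose polar form $\omega$ is non-degenerate. Use coordinates $(z,v,y)\in\F_q\oplus V\oplus\F_q$, and let $H$ be the hyperplane $y=0$. To a point $P=(z,v,0)$ assign the hyperplane
\[
P^\perp=\{(z',v',y')\mid \omega(v,v')=(z+\sqrt{F(v)})\,y'\}.
\]
Let $\MM$ consist of the lines $\ell$ with $P\in\ell\subset P^\perp$ for some $P\in H$. We verify the hypotheses of Lemma \ref{lines}.

A line of $H$ is in $\MM$ exactly when $\omega$ vanishes on it. This deals with the points and planes of $H$. A point $Q=(z',v',1)$ is joined by lines of $\MM$ to the points $(z,v,0)$ with
\begin{equation}\label{quad}
z=\omega(v,v')+\sqrt{F(v)},
\end{equation}
and there are $\theta_{n-2}$ of these. Let $\pi$ be a plane on $Q$ and $h=\pi\cap H$. If $h\notin\MM$, then each point of $h$ is on exactly one line of $\MM$ in $\pi$. If $h\in\MM$, then $\sqrt F$ is linear on $h$, so one or all points of $h$ satisfy \eqref{quad}. Each of them is on $q$ further lines of $\MM$ in $\pi$, and the other points of $h$ are on none. So $\pi$ contains $q+1$ or $\theta_2$ lines of $\MM$.
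\end{Ex}

\begin{Ex}\label{hyperoval}
Field reduction turns the points of $\PG(2,4)$ into a line spread of $\PG(5,2)$, and its lines into solids. Let $O$ be a hyperoval. Let $\LL$ consist of the $135$ planes $\pi$ with $p\subset\pi\subset L$, where $L$ is a secant of $O$ and $p\notin O$ is a point of $L$.

A spread line $p$ has $\nu(p)=0$ if $p\in O$, and $\nu(p)=9$ otherwise. Any other line $\ell$ corresponds to three points of a line $L$. Here $\nu(\ell)=0$ if $L$ is not a secant, and otherwise $\nu(\ell)$ is the number of these points outside $O$. It follows that for a plane containing a spread line the sum in \eqref{basic} is $21$ if the plane is in $\LL$, and $9$ if not.

The remaining planes correspond to Baer subplanes $B$. Let $k=|B\cap O|$. Every point outside $B$ is on one line of $B$, so $B$ has $(3k+6-k)/2=k+3$ secants. The sum is therefore $3(k+3)-3k=9$. Thus \eqref{basic} holds with $x=9$. This set differs from Examples \ref{classical} and \ref{even}, where $\nu(\ell)\le3$ for all lines.
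\end{Ex}

\section{General remarks}

From now on $\LL$ is intriguing for $\lambda_2$, and $m=\theta_{n-4}$. We take the following from \cite[Lemmas 3.1 and 3.4]{DM}.

\begin{Le}\label{DM}
{\rm(a)} Every point is on $r:=x\theta_{n-2}/(q+1)^2$ planes of $\LL$.

{\rm(b)} If $x<q\theta_{n-3}+(q+1)^2$ and each plane of $\LL$ contains a full line, then $n$ is odd and $\LL$ is the set of planes through the lines of a line spread.
\end{Le}

We also use the Bose--Burton theorem \cite{BB}. In $\PG(3,q)$, a set of fewer than $\theta_2$ points misses some line, and a set of $q+1$ points that meets every plane is a line.

\begin{Le}\label{local}
For a point $P$ in a solid $S$ and a line $\ell$ in a $4$-space $U$ we have
\begin{align}
\sum_{P\in\ell'\subset S}\nu(\ell')&=x+qm\,\nu(P,S)-\frac{qm}{q+1}\nu(S),\label{solid}\\
\frac{q(q+1)}m\Big(\nu(\ell)-\frac x{\theta_2}\Big)&=q(q+1)\nu(\ell,U)-\sum_{Q\in\ell}\nu(Q,U)+\frac{q+1}{\theta_2}\nu(U).\label{four}
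\end{align}
\end{Le}
\begin{proof}
Put $w(\ell)=(\nu(\ell)-x/\theta_2)/(q^2m)$, so that $f(\pi)=\sum_{\ell\subset\pi}w(\ell)$. Let $w(A)$ be the sum of $w$ over the lines of $A$, and $w(P,A)$ the sum over the lines of $A$ on $P$. Summing $f$ gives
\begin{gather*}
\nu(S)=(q+1)w(S),\qquad \nu(P,S)=q\,w(P,S)+w(S),\qquad \nu(U)=\theta_2w(U),\\
\nu(Q,U)=q(q+1)w(Q,U)+w(U),\qquad \nu(\ell,U)=q^2w(\ell)+\sum_{Q\in\ell}w(Q,U).
\end{gather*}
Solve for $w(P,S)$ and $w(\ell)$.
\end{proof}

Let $\kappa=\gcd(m,q+1)$, which is $q+1$ for odd $n$ and $1$ for even $n$. Any two lines lie in a $4$-space, so \eqref{four} shows that \textsl{all numbers $\nu(\ell)$ are congruent modulo $m/\kappa$}. Let $\nu_0$ be the smallest of them and write
\[
\nu(\ell)=\nu_0+\frac m\kappa u(\ell),\qquad x=\theta_2\nu_0+\frac m\kappa\eta .
\]
The $u(\ell)$ are non-negative integers, and \eqref{basic} and \eqref{solid} become
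\begin{align}
\sum_{\ell\subset\pi}u(\ell)&=\eta+\kappa q^2f(\pi),\label{u1}\\
u(P,S):=\sum_{P\in\ell\subset S}u(\ell)&=\eta+\kappa q\,\nu(P,S)-\frac{\kappa q}{q+1}\nu(S).\label{u2}
\end{align}
In particular $\eta$ is a non-negative integer, and every line with $u(\ell)>\eta$ is full.

\begin{proof}[Proof of Theorem \ref{neven}]
Assume that $x<qm$, so $\eta<q$. By \eqref{u2}, $q+1$ divides $\nu(S)$ for every solid $S$. Let $\pi\in\LL$. The $\theta_{n-3}$ solids on $\pi$ satisfy $\sum(\nu(S)-1)=x+\lambda_2<(q+1)\theta_{n-3}$, so one of them has $\nu(S)=q+1$.

For this solid $u(P,S)=\eta+q(\nu(P,S)-1)\ge0$. Hence its $q+1$ planes in $\LL$ cover it, and so they share a line $\ell$. Now $u(P,S)$ is $\eta+q^2$ on $\ell$ and $\eta$ off $\ell$. Each line of $S$ that meets $\ell$ in a point has $q$ points off $\ell$. Therefore
\[
q(q+1)(\eta+q^2-u(\ell))\le(q^3+q^2)\eta ,
\]
that is, $u(\ell)\ge q^2-(q-1)\eta>\eta$. So every plane of $\LL$ contains a full line, contrary to Lemma \ref{DM}(b).
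\end{proof}

\section{The case $n=5$: the lower bound}

Let $n=5$ and $x=(q+1)^2-d$ with $d\ge0$. Our hypotheses are self-dual. Every point and every hyperplane is incident with $r=(q^2+1)x/(q+1)$ planes of $\LL$, so $q+1$ divides $2x$ and $2d$. For a line $\ell$ in a hyperplane $H$, equation \eqref{four} reads
\begin{equation}\label{hyp}
q\nu(\ell)=x+q(q+1)\nu(\ell,H)-\sum_{P\in\ell}\nu(P,H).
\end{equation}
A line or solid that is not full is incident with at most $x$ planes of $\LL$.

\begin{Th}\label{bound}
We have $x=(q+1)^2$. If $q\ge3$, or if all lines and solids have $\nu\le q+1$, then all lines and solids have $\nu\in\{0,q+1\}$.
\end{Th}

As in \cite{DM}, we count inside a solid with many planes of $\LL$. For a solid $S$ we work in the dual space $S^*$. There the planes of $\LL$ in $S$ form a set $T$ of $s=\nu(S)$ points. For lines and planes of $S^*$ put $t_\ell=|\ell\cap T|$ and $t_\sigma=|\sigma\cap T|$. An \textsl{$i$-secant} is a line with $t_\ell=i$, and $n_i$ is their number. The \textsl{weight} of a line is $g(\ell)=\nu(\ell)-t_\ell\ge0$. The weight of a point or plane of $S^*$ is the total weight of the lines incident with it.

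\begin{Le}\label{weights}
{\rm(a)} Points outside $T$ have weight $x-s$, and points of $T$ have weight $x-s+q^3-q$.

{\rm(b)} A plane $\sigma$ has weight $x-qs+(q^2-1)t_\sigma$, and $qt_\sigma\le s+(q-1)x/(q+1)$.

{\rm(c)} For every real number $c$,
\[
\sum_\ell g(\ell)(t_\ell-c)=(\theta_3-s)(s-c(q+1))+d(c(q^2+1)-s).
\]
\end{Le}
\begin{proof}
The weights follow from \eqref{basic} and \eqref{solid}. If $\sigma$ corresponds to the point $P$ of $S$, its weight counts the planes of $\LL$ on $P$ that meet $S$ in a line. So it is at most $r-t_\sigma$, which gives the inequality. For (c), sum the weights in (a) over $T$ and over all points.
\end{proof}

Whenever we apply (c) below we have $c\ge s/(q^2+1)$, so the last term is non-negative. We also need the standard counts $\sum t_\ell(t_\ell-1)=s(s-1)$ and
\begin{equation}\label{mom}
\begin{gathered}
\sum t_\sigma=\theta_2s,\qquad\sum t_\sigma(t_\sigma-1)=(q+1)s(s-1),\\
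\sum t_\sigma(t_\sigma-1)(t_\sigma-2)=s(s-1)(s-2)+q\sum t_\ell(t_\ell-1)(t_\ell-2).
\end{gathered}
\end{equation}

\begin{Le}\label{full}
Let $S$ be a full solid. Then $d=0$, the lines of $S$ have $\nu=q+1$, and the planes of $\LL$ not in $S$ meet $S$ in a point. The lines meeting $S$ in a point have $\nu=1$.
\end{Le}
\begin{proof}
A hyperplane on $S$ contains $r\le\theta_3$ planes of $\LL$. So $r=\theta_3$, and these are the planes of $S$. The last claim follows from \eqref{hyp}.
\end{proof}

In the next three lemmas, $s$ is the largest value of $\nu$ on the lines and solids that are not full, and \textsl{we assume that $s\ge q+2$}. By duality we may suppose that $s$ is attained by a solid $S$. By the dual of Lemma \ref{full}, no line of $S$ is full. Hence
\begin{equation}\label{gbound}
s\le x,\qquad g(\ell)\le s-t_\ell\ \text{ for all }\ell,\qquad g(\ell)\le x-s\ \text{ if }\ell\not\subset T.
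\end{equation}

\begin{Le}\label{ineq}
Let $q\ge3$, let $k=(q+1)^2-s$, and let $N=n_{q+1}$ be the number of lines contained in $T$. No three of these lines are coplanar, $N\le2s/(q+1)$, and
\begin{align}
(\theta_3-s)(s-q-1)&\le s(s-1)\min\{q,(s-2)/2\},\label{I}\\
(\theta_3-s)(s-2q-2)&\le\tfrac k6\big(s(s-1)-Nq(q+1)\big)+N(q-1)(s-q-1).\label{II}
\end{align}
\end{Le}
\begin{proof}
By Lemma \ref{weights}(b), $t_\sigma\le2q+2<3q$, so no plane contains three lines of $T$. Each line of $T$ thus meets at most $q+1$ others. If $X\in T$ is on $\delta_X$ of these lines, then $2\sum(\delta_X-1)\le\sum\delta_X(\delta_X-1)\le(q+1)N=\sum\delta_X$. This gives the bound on $N$.

For $s\le2q+2$, inequality \eqref{I} follows from Lemma \ref{weights}(c) with $c=1$, because $g(\ell)(t_\ell-1)\le(s-2)t_\ell(t_\ell-1)/2$. For $s>2q+2$ consider the convex function $\varphi(t)=t(t-1)/(s-t)$ on $[0,s)$. By \eqref{gbound}, $\sum g(\ell)\varphi(t_\ell)\le s(s-1)$. The tangent at $\mu=s/(q+1)$ gives $\varphi(t)\ge\varphi'(\mu)(t-c)$ with $c=\mu-\varphi(\mu)/\varphi'(\mu)$. As $\varphi'(\mu)/\varphi(\mu)\ge2/\mu$, we have $c\ge\mu/2\ge s/(q^2+1)$. Hence
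\[
s(s-1)\ge(\theta_3-s)(q+1)\varphi(\mu)=(\theta_3-s)(s-q-1)/q .
\]

For \eqref{II} take $c=2$. A line in $T$ contributes at most $(q-1)(s-q-1)$. Any other line contributes at most $kt_\ell(t_\ell-1)/6$, because $(t_\ell-3)(t_\ell-4)\ge0$.
\end{proof}

\begin{Le}\label{large}
We have $q\le3$.
\end{Le}
\begin{proof}
Assume that $q\ge4$. The left side of \eqref{I} minus the right side is concave on $[q+2,2q+2]$ and on $[2q+2,\infty)$. Its values at $s=q+2$, $2q+2$ and $q^2-q$ are
\[
\tfrac12(q^3-q^2-2q-2),\qquad(q+1)(q^3-3q^2-3q-1),\qquad q^3-4q^2-4q-1 .
\]
So $s>q^2-q$ if $q\ge5$. For $q=4$ the value at $s=11$ is $4$, so $s\ge12$.

Divide \eqref{II} by $s$ and use $0\le N\le2s/(q+1)$:
\[
(\theta_3-s)\Big(1-\frac{2q+2}s\Big)\le\max\Big\{\frac{k(s-1)}6,\ \frac{k(q^2-k)}6+\frac{2(q-1)(s-q-1)}{q+1}\Big\}.
\]
The left side increases with $s$ for $s\le(q+1)^2$. If $q\ge7$, then $k\le3q$, so the right side is less than $q^2(q+1)/2$. The left side is at least $\frac{27}{43}(q^3-q)$, which is larger. If $q=5$, then $21\le s\le36$; the left side exceeds $57$ and the right side is below $53$. If $q=4$ and $s=16$, the left side exceeds $25$ and the right side is below $24$. If $q=4$ and $s\ge17$, the left side is at least $28$ and the right side is below $28$.

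This leaves $q=4$ and $12\le s\le15$. For $s=12$ take $c=5/3$. Since $(12-t)(t-c)\le2t(t-1)$ for $0\le t\le5$, we get $803/3\le264$, which is false.

No solid at all has $14$ planes of $\LL$. By Lemma \ref{weights}(b) it would have $t_\sigma\ge3$ for all $\sigma$, and the five planes on a line missing $T$ would contain $15$ points of $T$.

Next we show:

$(*)$ \textsl{No solid with $13$ planes of $\LL$ has $\nu(\ell)\le13$ for all its lines, even if one $3$-secant with $\nu(\ell)=15$ is allowed as an exception.}

In such a solid Lemma \ref{weights}(c) gives $\sum g(\ell)(23t_\ell-36)\ge8568$. Each term is at most $110\binom{t_\ell}2$, and the exception adds at most $66$. All planes have $t_\sigma\ge2$, and some plane on a line missing $T$ has $t_\sigma=2$. That plane has weight at most $3$, so its $2$-secant contributes at most $30$ instead of $110$. The sum is therefore at most $110\cdot78+66-80=8566$. This proves $(*)$ and excludes $s=13$.

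Let $s=15$. Then \eqref{II} reads $350\le350-10N/3$, so every estimate in its proof is an equality. Thus $x=25$, all lines with $t_\ell\ge2$ have $t_\ell\in\{3,4\}$ and weight $10$, and all other lines have weight $0$. The total weight is $350$, so there are $35$ lines with $t_\ell\ge2$. They cover $105$ pairs of points, so all are $3$-secants, and they have $\nu=13$.

Fix a $3$-secant $\ell$. Since $t_\sigma\le7$, it lies in exactly three planes that meet $T$ in a Fano subplane. A point outside $T$ has weight $10$ and so is on only one $3$-secant. In terms of $S$, three points of $\ell$ are each on seven lines of $S$ with $\nu=13$, and at most three of the seven are coplanar.

If $\ell$ were in a second solid with $15$ planes of $\LL$, one of its five points would have this property for both solids. That point would be on $11$ lines with $\nu=13$, and hence on at least $11\cdot13-\binom{11}2=88$ planes of $\LL$. But $r=85$. So all solids on $\ell$ other than $S$ have $\nu\le13$, and $\ell$ contradicts the dual of $(*)$.
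\end{proof}

\begin{Le}\label{small}
We have $q=2$ and $x=9$.
\end{Le}
\begin{proof}
Assume first that $q=2$ and $x<9$. Then $x=6$ and $4\le s\le6$, and we apply Lemma \ref{weights}. If $s=4$, then $1\le t_\sigma\le3$; but four independent points are missed by some plane. If $s=5$, then $t_\sigma\ge2$, and a line missing $T$ shows that $s\ge6$. If $s=6$, then $t_\sigma\le4$. Only lines in $T$ have positive weight, and it is at most $3$. A point of $T$ has weight $6$, so it is on two such lines. They span a plane with $t_\sigma\ge5$, a contradiction.

Now assume that $q=3$. Then $x\le16$, planes have weight $x-3s+8t_\sigma$, and $t_\sigma\le(s+8)/3$. By \eqref{I}, $s\ge7$.

\textsl{Case $s=7$.} With $c=1$ we get $99\le5n_2+8n_3+9n_4=105-7n_3-21n_4$, so $n_3=n_4=0$. Then \eqref{mom} gives $\sum(t_\sigma-1)(t_\sigma-3)(t_\sigma-4)=-18$. This is impossible, because all $t_\sigma\ge1$.

\textsl{Case $s=8$, where $T$ contains a line $h$.} The total weight is $128-10d$ and each point of $T$ has weight $32-d$. So the lines skew to $h$ have total weight $3g(h)-6d\le12-6d$. As $t_\sigma\le5$, the lines joining a point of $T\setminus h$ to $h$ are $2$-secants, of weight at most $6$. Hence $\sum g(\ell)t_\ell\ge4(8-d)$, summed over the lines skew to $h$. If $T\setminus h$ is a line, this sum is at most $(12-6d)+3\cdot4$. Otherwise $T\setminus h$ has at most one $3$-secant and the sum is at most $2(12-6d)+5$. Both bounds are too small.

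\textsl{Case $s=8$, where $T$ contains no line.} Let $X\in T$ be on $\delta_X$ $3$-secants. As $t_\sigma\le5$, the $3$-secants that meet a given one cover disjoint pairs of the other five points. So $6n_3-16\le\sum\delta_X(\delta_X-1)\le2n_3$, and $n_3\le4$. By \eqref{mom},
\[
\sum(t_\sigma-2)(t_\sigma-3)(t_\sigma-4)=18n_3-96\le-24 .
\]
Since all $t_\sigma\ge1$, at least four planes have $t_\sigma=1$. It follows that $x=16$ and that these planes have weight $0$.

For each of the four hyperplanes $H$ on $S$ put $g_H(\ell)=\nu(\ell,H)-t_\ell\ge0$, so that $g=\sum_Hg_H$. For a point $X$ of $S^*$ let $g_H(X)$ be the sum of $g_H$ over the lines on $X$. Then $\sum_{P\in\ell}\nu(P,H)=8+3t_\ell+\sum_{X\in\ell}g_H(X)$, and \eqref{hyp} becomes
\[
g(\ell)-4g_H(\ell)=\sum_{X\in\ell}\psi_H(X),\qquad\text{where }3\psi_H(X)=2+6f(X)-g_H(X).
\]
The incidence matrix of a projective plane is non-singular, so $\psi_H$ vanishes on every plane of weight $0$. Modulo $3$, the function $3\psi_H$ sums to zero on all lines. It is therefore an affine function on the complement of one plane of weight $0$. It vanishes on two further planes, so it is zero. Thus $\psi_H$ is integral.

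For $X\notin T$ the four numbers $g_H(X)$ are now congruent to $2$ modulo $3$ and have sum $8$. So they equal $2$, and $\psi_H(X)=0$. Also $\sum_X\psi_H(X)=0$, because $\sum g=128$ and $\sum g_H=r-s=32$. Reducing one $\psi_H$ modulo $4$ gives numbers $e_X\in\{0,1,2,3\}$, $X\in T$, with
\[
g(\ell)\equiv\sum_{X\in\ell\cap T}e_X\quad\text{and}\quad\sum_{X\in T} e_X\equiv0\pmod4 .
\]
If all $e_X$ are zero, then $g(\ell)\le4$ whenever $t_\ell\ge2$, and $c=1$ gives $128\le4\cdot28$, which is false. So $\sum e_X\ge4$. A $3$-secant has weight at most $5$, hence at most $4+\sum_{X\in\ell\cap T}e_X$. Each of the $6+\delta_X$ $1$-secants on $X$ has weight at least $e_X$. With $c=2$ we obtain the contradiction
\[
0\le4n_3+\sum e_X\delta_X-\sum e_X(6+\delta_X)\le16-24 .
\]

\textsl{Case $s\in\{9,10\}$.} Here $t_\sigma\ge2$, and $t_\sigma\le5$ unless $s=10$ and $t_\sigma=6$. A plane of the latter kind has weight $x+18$, and its seven points outside $T$ have weight $x-10$. So its lines satisfy $\sum g(\ell)(t_\ell-2)\ge2(x+18)-7(x-10)\ge26$. But $g\le6$, and six coplanar points have either at most four $3$-secants and no $4$-secant, or one $4$-secant and at most one $3$-secant. The sum is thus at most $24$.

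Hence $2\le t_\sigma\le5$ for all $\sigma$. By \eqref{mom}, $\sum(t_\sigma-2)(5-t_\sigma)$ is $14$ or $20$, so at most ten planes have $t_\sigma\in\{3,4\}$. Some line $\ell$ lies in none of these. Summing over the planes on $\ell$ gives $s+3t_\ell\equiv2\pmod3$, a contradiction.

\textsl{Case $s=11$.} All $t_\sigma\ge3$, and a line missing $T$ shows that $s\ge12$.

\textsl{Case $s=12$.} By \eqref{II}, $N\ge3$. As $t_\sigma\le6$, the set $T$ consists of three skew lines, and $n_3=4$. Now $c=2$ gives $112\le3\cdot16+4\cdot4$, which is false.

\textsl{Case $s\in\{13,14,15\}$.} By \eqref{II}, $N\ge s-8$. Each line of $T$ meets at most three others, since four would need $16$ points. If $T$ has $e$ pairs of intersecting lines, then $4N-s\le e\le3N/2$. This forces $s=13$, $N=5$ and $e=7=4N-s$, and the last equality means that no three of the lines are concurrent. No three are coplanar either. Their intersection graph is thus triangle-free with five vertices and seven edges, which is impossible.

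\textsl{Case $s=16$.} Only lines in $T$ have positive weight, and it is at most $12$. Points of $T$ have weight $24$, and $N\le8$. So each point of $T$ is on exactly two lines of $T$, and these have $\nu=16$. Dually, each plane of $\LL$ on a line with $\nu=16$ lies in a solid with $\nu=16$, and therefore contains a second line with $\nu=16$. Each such line thus meets $16$ others, and some point is on five of them. This gives $40=r\ge5\cdot16-\binom52$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
If $(q,x)\ne(2,9)$, then Lemmas \ref{large} and \ref{small} show that $\nu\le q+1$ on all lines and solids that are not full. Suppose in this situation that a solid $S$ is full. By Lemma \ref{full}, each plane of $\LL$ not in $S$ has a line with $\nu=1$. By \eqref{basic} it also has a line with $\nu>q+1$, which must be full. By the dual of Lemma \ref{full}, no plane of $\LL$ meets a full line in just a point, so there is at most one full line. Hence $|\LL|\le2\theta_3$, whereas $|\LL|=(q^3+1)\theta_3$. So no solid is full, and dually no line is full.

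It remains to consider the case that $\nu\le q+1$ on all lines and solids. For $\pi\in\LL$, the dual of \eqref{basic} gives $\sum_{S\supset\pi}\nu(S)=x+q^2(q+1)$. If all terms were at most $\min\{q,x\}$, then $x=q$, but $q+1$ divides $2x$. So some solid has $s=q+1$. For it, $c=1$ gives
\[
d(q^2-q)=\sum g(\ell)(t_\ell-1)\le(q-1)\binom{q+1}2 .
\]
If $d>0$, then $d\ge(q+1)/2$ and we have equality. Then no three points of $T$ are collinear, and the lines missing $T$ have weight $0$. But some plane misses $T$, and its weight is $(q+1)/2$. Hence $d=0$. Now \eqref{basic} and its dual show that all lines and solids incident with a plane of $\LL$ have $\nu=q+1$.
\end{proof}

\section{The case $n=5$: equality}

In this section $q$ is arbitrary, $x=(q+1)^2$, and all lines and solids have $\nu\in\{0,q+1\}$. Call a line \textsl{special} if $\nu(\ell)=q+1$. By \eqref{basic}, $\LL$ consists of the planes all of whose lines are special. Each point is on $r=\theta_3$ planes of $\LL$, and hence on $\theta_3$ special lines. By \eqref{solid}, if $\nu(P,S)=t\ge1$, then $P$ is on exactly $1+qt$ special lines of $S$.

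\begin{Le}\label{gap}
For a point $P$ in a hyperplane $H$ we have $\nu(P,H)\le2(q+1)$ or $\nu(P,H)=\theta_3$.
\end{Le}
\begin{proof}
Let $h=\nu(P,H)>0$, and let $k$ be the number of special lines on $P$ in $H$. Then $(q+1)k=\theta_3+qh$. So $h=(q+1)(e+1)$ and $k=\theta_2+qe$ for an integer $e\le q^2$.

In the $3$-space $H/P$ we thus have $h$ lines inside a set of $k$ points. A plane containing $t\ge1$ of the lines contains $1+qt$ of the points. The planes on one of the lines now show that it meets exactly $(k-q-1)/q=q+e$ others. If the point $X$ is on $\delta_X$ of the lines, then $\sum\delta_X=(q+1)h$ and $\sum\delta_X^2=(2q+1+e)h$. The Cauchy--Schwarz inequality gives
\[
0\le(\theta_2+qe)(2q+1+e)-(q+1)^3(e+1)=q(e-1)(e-q^2).\qedhere
\]
\end{proof}

Call a point $P$ \textsl{flat} if all planes of $\LL$ on $P$ lie in one hyperplane, which we denote by $P^\perp$. The special lines on $P$ are then all the lines on $P$ in $P^\perp$. Since $\nu(P^\perp)=r$, every plane of $\LL$ in $P^\perp$ contains $P$. So $P\mapsto P^\perp$ is injective.

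\begin{Le}\label{flat}
{\rm(a)} If $\nu(P,S)\ge3$, then $P$ is flat and $S\subset P^\perp$.

{\rm(b)} If a special line has two flat points, then all its points are flat.

{\rm(c)} Every plane of $\LL$ contains a line of flat points.
\end{Le}
\begin{proof}
(a) The sum of $\nu(P,H)$ over the $q+1$ hyperplanes on $S$ equals the left side of \eqref{solid}. It is therefore at least $(q+1)(3q+1)>2(q+1)^2$. Apply Lemma \ref{gap}.

(b) If $P$ and $P'$ are these points, then the $q+1$ planes of $\LL$ on the line lie in the solid $P^\perp\cap P'^\perp$. Apply (a).

(c) Let $\pi\in\LL$. In each solid $S$ on $\pi$, the plane $\pi$ and two other planes of $\LL$ share a point $P$. By (a), $P$ is flat and $S\subset P^\perp$. One point serves only $q+1$ of the $\theta_2$ solids, so $\pi$ has two flat points. Apply (b).
\end{proof}

Every special line thus contains a flat point. So $\LL$ is determined by the set $\Sigma$ of flat points and the map $P\mapsto P^\perp$.

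We use the theorem of Buekenhout and Lef\`evre \cite{BL1,BL2}; see also \cite{HT}. Suppose that the union of a set of lines spans a finite projective space. Suppose that each point of the union is collinear, by lines of the set, with one or all points of each line of the set, and that no point is collinear with all others. Then these are the points and lines of a non-singular quadric, a non-singular Hermitian variety or a symplectic polar space.

\begin{Le}
If $\Sigma$ spans $\PG(5,q)$, then $\LL$ is as in Example \ref{classical}.
\end{Le}
\begin{proof}
By Lemma \ref{flat}, $\Sigma$ is a union of special lines, and $P\in\Sigma$ is collinear precisely with the points of $P^\perp\cap\Sigma$. So the theorem applies. The lines of the resulting polar space on $P$ span its tangent hyperplane at $P$, which is therefore $P^\perp$. The Hermitian case is impossible, as a point off the variety would be on $(q+1)(q^{5/2}+1)\ne\theta_3$ special lines. For a quadric and even $q$, the special lines would be the totally isotropic lines of the associated symplectic polarity.
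\end{proof}

\begin{Le}
If $\Sigma$ lies in a hyperplane $H$, then $q$ is even and $\LL$ is as in Example \ref{even}. It is unique up to projective equivalence.
\end{Le}
\begin{proof}
There are $q^4\theta_3$ special lines outside $H$, and each meets $H$ in a flat point. A flat point with $P^\perp\ne H$ is on $q^3$ of them. So there are $q\theta_3=\theta_4-1$ such points. The remaining point $R$ of $H$ is on a special line of $H$. Hence it is flat by Lemma \ref{flat}(b), and $R^\perp=H$.

For $P\in H\setminus\{R\}$, the planes of $\LL$ in the solid $P^\perp\cap H$ are the $q+1$ planes of $\LL$ on $PR$. So this solid and the line $PR$ determine each other. As $P'\in P^\perp$ is a symmetric relation on $H$, we obtain a symplectic polarity of $H/R$, given by a form $\omega$ on $V=\F_q^4$. Choose coordinates $(z,v,y)$ with $R=(1,0,0)$ such that $H$ is $y=0$. For $P=(z,v,0)\ne R$, the hyperplane $P^\perp$ has an equation
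\[
\omega(v,v')=\phi(z,v)y'.
\]
By injectivity, $z\mapsto\phi(z,v)$ is a permutation of $\F_q$.

Let $Q=(0,v',1)$, and let $K_{v'}$ be the set of points $P\in H$ with $Q\in P^\perp$. It is given by $\phi(z,v)=\omega(v,v')$, so it projects bijectively from $R$ onto $H/R$. It spans $H$, since $Q$ is not flat. The $\theta_3$ planes of $\LL$ on $Q$ meet $H$ in lines of $K_{v'}$, and these project onto the $\theta_3$ totally isotropic lines. Thus $K_{v'}$ is an embedded copy of $W(3,q)$. By the Buekenhout--Lef\`evre theorem and its size, it is a parabolic quadric. Every line of $H$ on $R$ meets it once, so $q$ is even and $R$ is the nucleus.

Hence $K_{v'}$ has an equation $z^2=F_{v'}(v)$, where the polar form of $F_{v'}$ is a non-zero multiple of $\omega$. Let $v'\ne0$. The quadrics $K_{v'}$ and $K_0$ have the same point over $v$ exactly when $\omega(v,v')=0$. So the zero set of $F_{v'}+F_0$ is this hyperplane of $V$, and $F_{v'}+F_0=\gamma(v')^2\omega(v,v')^2$ with $\gamma(v')\ne0$. Therefore
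\[
z+\sqrt{F_0(v)}=\gamma(v')\phi(z,v)\quad\text{whenever }\phi(z,v)=\omega(v,v').
\]
For independent $v'$ and $v''$ there is a point with $\phi(z,v)=\omega(v,v')=\omega(v,v'')=1$, so $\gamma(v')=\gamma(v'')$. Thus $\gamma$ is constant and $\gamma\phi(z,v)=z+\sqrt{F_0(v)}$.

Finally let $F$ be any quadratic form with polar form $\omega$. Then $F_0=b^2F+\lambda^2$ for some $b\ne0$ and some linear form $\lambda$. The coordinates $(z+\lambda(v))/b$, $v$, $by/\gamma$ give the equations of Example \ref{even}.
\end{proof}

In the symplectic example all points are flat. In the two quadric examples the flat points are the points of the quadric, and in Example \ref{even} they are the points of $H$. So these sets are pairwise inequivalent. This completes the proof of Theorem \ref{main}(b) and (c).

\section{The case $n\ge7$ odd}

Let $n\ge7$ be odd and $x\le(q+1)\theta_2$. We use the notation of Section 3, where now $m/\kappa\ge q^2+1$.

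Suppose that a full line exists. It has $\nu=\theta_{n-2}=q+1+q^2m$, so $\nu_0\equiv q+1\pmod{m/\kappa}$. This forces $\nu_0=q+1$ and $\eta=0$. By \eqref{u1} every plane of $\LL$ has a line with $u>0$, and such a line is full. Lemma \ref{DM}(b) now gives Theorem \ref{main}(a).

We therefore \textsl{assume that no line is full} and derive a contradiction. Let $\ell$ be a line for which $\beta=u(\ell)$ is maximal. Then $\beta\le\eta$, and \eqref{u1} gives $\theta_2\beta\ge\eta+q^2(q+1)$. Hence $\eta\ge q$, and $\beta\ge q+1$ if $\eta>q$. For $n\ge9$ it follows that $x\ge q(q^4+q^2+1)$, which is too large. So $n=7$ and
\[
x=\theta_2\nu_0+(q^2+1)\eta\le(q+2)(q^2+1)+q-1 .
\]
Thus $q\le\eta\le q+2$ and $\beta\ge\eta-1$.

If $\eta>q$, the same inequality gives $\nu_0=0$. If $\eta=q$, then all lines in planes of $\LL$ have $u=q$, so a line with $u=0$ is in no such plane, and again $\nu_0=0$. Hence $\nu=(q^2+1)u$ on all lines.

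\begin{Le}\label{seven}
If a solid $S$ contains a plane $\tau\notin\LL$ on $\ell$, then $\nu(S)\le\eta/q$. Moreover $\beta=\eta$.
\end{Le}
\begin{proof}
By \eqref{u1}, at most one line of $\tau$ other than $\ell$ has $u>0$. Each plane of $\LL$ in $S$ meets $\tau$ in a line with $u>0$. So some point $P$ of $\tau$ has $\nu(P,S)=0$, and \eqref{u2} gives $q\nu(S)\le\eta$.

Assume that $\beta<\eta$, that is, $\eta=q+2$ and $\beta=q+1$. A plane $\tau\notin\LL$ on $\ell$ then has a line with $u=1$. This line lies in a plane $\pi\in\LL$, and we put $S=\langle\tau,\pi\rangle$. If $\nu(S)=1$, then a point $P\in\ell\setminus\pi$ has $u(P,S)=2<u(\ell)$, which is absurd. Otherwise $\nu(S)=2$, $q=2$ and $\eta=4$. Then $u$ has sum $28$ on $S$ and sum $16$ on each of the two planes of $\LL$ in $S$. Their common line has $u\ge4>\beta$, a contradiction.
\end{proof}

As $u(\ell)=\eta$, a plane on $\ell$ that is not in $\LL$ has no other line with $u>0$. So in a solid as in Lemma \ref{seven}, all planes of $\LL$ contain $\ell$.

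\begin{Le}
The planes of $\LL$ on $\ell$ form a subspace of the quotient space at $\ell$.
\end{Le}
\begin{proof}
Otherwise some solid $S$ as in Lemma \ref{seven} has $\nu(S)\ge2$. Then $q=2$, $\eta=4$, $\nu(S)=2$ and $\nu(\ell)=20$. The other $18$ planes of $\LL$ on $\ell$ are distributed over the fifteen $4$-spaces on $S$. So one of these, say $U$, has $t:=\nu(\ell,U)\in\{2,3\}$, and no solid contains three of these $t$ planes. Every solid between $\ell$ and $U$ is therefore as in Lemma \ref{seven}. Hence no plane of $\LL$ in $U$ meets $\ell$ in just a point.

For the lines $\ell'$ of $U$, equation \eqref{four} reads
\[
2u(\ell')=6\nu(\ell',U)-\sum_{P\in\ell'}\nu(P,U)+\frac{3\nu(U)+8}7 .
\]
Taking $\ell'=\ell$ shows that the last term is $8-3t$. Hence $t=2$ and $\nu(U)=2$. A line of $U$ that meets one of the two planes in a point and misses the other now has $2u(\ell')=1$, a contradiction.
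\end{proof}

It follows that $\nu(\ell)=\eta(q^2+1)\equiv1\pmod q$. So $\eta=q+1$ and $x=\nu(\ell)=\theta_3$, and the planes of $\LL$ on $\ell$ are the planes between $\ell$ and a $5$-space $C$.

Fix $P\in\ell$. All lines on $P$ with $u>0$ lie in $C$, and so do all planes of $\LL$ on $P$. Each line $\ell'$ on $P$ in $C$ has the form $S\cap C$ for a solid $S$. So $u(\ell')=u(P,S)\equiv1\pmod q$ by \eqref{u2}, that is, $u(\ell')\in\{1,q+1\}$. The sum of $u$ over these $\theta_4$ lines is $(q+1)r/(q^2+1)=\theta_5$. Hence exactly $q^4$ of them have $u=q+1$.

Each of these $q^4$ lines is on $\theta_3$ planes of $\LL$, which are all the planes of $C$ on it. A line on $P$ with $u=1$ spans at least $q^3$ different planes with them, all in $\LL$. But such a line is on only $q^2+1$ planes of $\LL$. This contradiction completes the proof of Theorem \ref{main}.

\section{Final comments}

The following questions remain open.
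\begin{itemize}
\item Are Examples \ref{classical}, \ref{even} and \ref{hyperoval} the only sets with $x=9$ in $\PG(5,2)$? By Section 5 and Theorem \ref{bound}, any other one has a line or solid incident with at least four of its planes.
\item For $n\ge7$, does every example that does not come from a line spread satisfy $x\ge(q+1)\theta_{n-4}$? For odd $n$, Examples \ref{classical} and \ref{even} attain this value.
\item We do not know whether examples exist for even $n$, as was asked in \cite{DM}.
\end{itemize}

\end{document}
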